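\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textsc{Proof}\quad}{\hfill$\blacksquare$\medskip}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\hK}{\widehat{\K}}
\newcommand{\Kh}{\mathsf{K\!h}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Prop}{\mathbf{P}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\EL}{\mathbf{EL}}
\newcommand{\DELKh}{\mathbf{DELKh}}
\newcommand{\SDELKh}{\mathsf{SDELKh}}
\newcommand{\SFive}{\mathsf{S5}}
\newcommand{\fact}{\mathit{fact}}
\newcommand{\know}{\mathit{know}}
\newcommand{\step}[1]{\xrightarrow{#1}}
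\newcommand{\ax}[1]{\ensuremath{\mathtt{#1}}}

\begin{document}

\title{A Short Completeness Proof for Inquisitive Logic\\ as an Epistemic Logic of Knowing How}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang and Wang embedded propositional inquisitive logic into a dynamic epistemic logic of \textit{knowing how}, which they axiomatized by a system $\SDELKh$. We give a short, self-contained proof that $\SDELKh$ is sound and strongly complete. The original proof translates every formula into $\SFive$, using a normal form theorem and derived elimination laws for the update modality. We show instead, by one bisimulation argument, that a maximal consistent set is determined by the propositional formulas that it declares true and those that it declares known. Completeness then follows from soundness. We also recover the expressivity and decidability theorems, and find that several axioms, including $\mathtt{T}$ and $\mathtt{4}$ for updates, are redundant.
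\end{abstract}

\section{Introduction}

\textit{Inquisitive logic} treats statements and questions in a single propositional language, whose formulas are \textit{supported} by sets of possible worlds \cite{CR11}. Wang, Wang and Wang \cite{WWW22} read such a set as the uncertainty of an agent, and the support of $\alpha$ as her \textit{knowing how to resolve} $\alpha$. They express this reading in a classical modal language with operators $\K$ for knowing that, $\Kh$ for knowing how, and $\Box$ for arbitrary informational updates. Their main result is that a Hilbert system $\SDELKh$ axiomatizes the validities of this language.

Their completeness proof, the only one known to us, has four stages. First, $\Kh$ is rewritten away with a replacement rule. Second, the formula under an innermost $\Box$ is put into $\SFive$ normal form, by a theorem from the literature. Third, this $\Box$ is removed by two elimination laws, whose formal derivations take 33 lines. When no $\Box$ is left, the completeness theorem for $\SFive$ is invoked.

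\medskip

We take a direct route. A maximal consistent set $\Gamma$ has its \textit{facts}, the propositional $\alpha$ with $\alpha\in\Gamma$, and its \textit{knowledge}, the propositional $\alpha$ with $\K\alpha\in\Gamma$. A step along $\K$ may change the facts but keeps the knowledge. A step along $\Box$ may add knowledge but keeps the facts. So only one of the two components has to be matched at each step, and it is easy to check that agreement on both is a bisimulation. Consequently, \textit{two maximal consistent sets with the same facts and knowledge are equal}.

Now any $\Gamma$ has an obvious pointed model with the right facts and knowledge. By soundness, the formulas true there form another maximal consistent set, which must therefore be $\Gamma$. Once soundness is known, we never have to evaluate $\Box$ or $\Kh$ in a model.

\medskip

The paper contributes the following:
\begin{itemize}
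\item A proof of the soundness and strong completeness of $\SDELKh$ (Theorems \ref{thm.sound} and \ref{thm.complete}). It needs no normal forms, translations, elimination laws for $\Box$, or completeness of $\SFive$. Beyond elementary modal reasoning, it takes only Lindenbaum's lemma for granted.
\item Short proofs of the accompanying results of \cite{WWW22} on inquisitive entailment, expressivity and decidability (Corollaries \ref{cor.inq} and \ref{cor.exp}).
\item A smaller complete system, read off from the proof (Corollary \ref{cor.red}).
\end{itemize}

\paragraph{Structure of the paper} Section \ref{sec.pre} fixes the definitions. Section \ref{sec.support} collects the semantic facts needed for soundness. Section \ref{sec.ax} presents the system and proves the main theorem. Section \ref{sec.related} compares the argument with earlier work, and Section \ref{sec.conc} concludes.

\section{Preliminaries: The logic of knowing how}\label{sec.pre}

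The definitions in this section are those of \cite{WWW22}. Fix a countable set $\Prop$ of proposition letters.

\begin{definition}[Languages $\PL$ and $\DELKh$]
With $p\in\Prop$, the formulas $\alpha$ of $\PL$ and $\phi$ of $\DELKh$ are given by:
\begin{align*}
\alpha&::=p\mid\bot\mid(\alpha\land\alpha)\mid(\alpha\lor\alpha)\mid(\alpha\to\alpha)\\
\phi&::=p\mid\bot\mid(\phi\land\phi)\mid(\phi\lor\phi)\mid(\phi\to\phi)\mid\K\phi\mid\Kh\alpha\mid\Box\phi
\end{align*}
We abbreviate $\phi\to\bot$ by $\neg\phi$, $\neg\K\neg$ by $\hK$, and $\neg\Box\neg$ by $\Diamond$. The empty conjunction is $\top:=\neg\bot$. The fragment without $\Kh$ and $\Box$ is called $\EL$.
\end{definition}
Throughout, \textbf{$\alpha,\beta,\alpha_i$ range over $\PL$ only}.

\begin{definition}[Models and support]
A \emph{model} $\M=\langle W,V\rangle$ consists of a non-empty set $W$ and a map $V:W\to\wp(\Prop)$. A \emph{state} is a set $s\subseteq W$. If $s\neq\emptyset$, the \emph{submodel} $\M_s$ is the restriction of $\M$ to $s$. \emph{Support} in $\M$ is defined by:
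$$\begin{array}{|lcl|}
\hline
s\Vdash p&\iff&p\in V(v)\text{ for all }v\in s\\
s\Vdash\bot&\iff&s=\emptyset\\
s\Vdash\alpha\land\beta&\iff&s\Vdash\alpha\text{ and }s\Vdash\beta\\
s\Vdash\alpha\lor\beta&\iff&s\Vdash\alpha\text{ or }s\Vdash\beta\\
s\Vdash\alpha\to\beta&\iff&\text{every }t\subseteq s\text{ that supports }\alpha\text{ supports }\beta\\
\hline
\end{array}$$
\end{definition}

\begin{definition}[Resolutions]
The set $S(\alpha)$ of \emph{potential resolutions} of $\alpha$, and the set $R(v,\alpha)$ of its \emph{resolutions} at a world $v$, are defined by:
$$\begin{array}{l|l|l}
\text{formula}&S(\cdot)&R(v,\cdot)\\ \hline
p&\{p\}&\{p\}\cap V(v)\\
\bot&\{\bot\}&\emptyset\\
\alpha\land\beta&S(\alpha)\times S(\beta)&R(v,\alpha)\times R(v,\beta)\\
\alpha\lor\beta&(S(\alpha)\times\{0\})\cup(S(\beta)\times\{1\})&(R(v,\alpha)\times\{0\})\cup(R(v,\beta)\times\{1\})\\
\alpha\to\beta&S(\beta)^{S(\alpha)}&\{f\in S(\beta)^{S(\alpha)}\mid f[R(v,\alpha)]\subseteq R(v,\beta)\}
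\end{array}$$
\end{definition}
Each $S(\alpha)$ is finite and non-empty. Its subset $R(v,\alpha)$ depends only on $V(v)$.

\begin{definition}[Semantics]
At a pointed model $\M,w$, the constant $\bot$ and the connectives are classical, and:
$$\begin{array}{|lcl|}
\hline
\M,w\vDash p&\iff&p\in V(w)\\
\M,w\vDash\K\phi&\iff&\M,v\vDash\phi\text{ for all }v\in W\\
\M,w\vDash\Box\phi&\iff&\M_s,w\vDash\phi\text{ for all }s\text{ with }w\in s\subseteq W\\
\M,w\vDash\Kh\alpha&\iff&\text{some }x\in S(\alpha)\text{ belongs to }R(v,\alpha)\text{ for all }v\in W\\
\hline
\end{array}$$
We write $\Sigma\vDash\phi$ if $\phi$ is true at every pointed model at which all of $\Sigma$ is true.
\end{definition}

\section{Knowing how as support}\label{sec.support}

One lemma contains all that we need about resolutions. Given $\M$ and $x\in S(\alpha)$, let $|x|_\alpha=\{v\in W\mid x\in R(v,\alpha)\}$.

\begin{lemma}\label{lem.res}
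For every state $s$, we have $s\Vdash\alpha$ iff $s\subseteq|x|_\alpha$ for some $x\in S(\alpha)$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. All cases but implication are immediate from $|p|_p=\{v\mid p\in V(v)\}$, $|\bot|_\bot=\emptyset$, and
$$|\langle x,y\rangle|_{\alpha\land\beta}=|x|_\alpha\cap|y|_\beta,\qquad|\langle x,0\rangle|_{\alpha\lor\beta}=|x|_\alpha,\qquad|\langle y,1\rangle|_{\alpha\lor\beta}=|y|_\beta.$$
By the induction hypothesis, $s\Vdash\alpha\to\beta$ iff each subset of each set $s\cap|x|_\alpha$ is included in some $|y|_\beta$. It suffices to test the sets $s\cap|x|_\alpha$ themselves. So the condition holds iff some $f:S(\alpha)\to S(\beta)$ satisfies $s\cap|x|_\alpha\subseteq|f(x)|_\beta$ for all $x\in S(\alpha)$. These inclusions say exactly that $s\subseteq|f|_{\alpha\to\beta}$.
\end{proof}

\begin{proposition}\label{prop.support}
In any model $\M$:
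\begin{enumerate}
\item if $w\in s$, then $\M_s,w\vDash\Kh\alpha$ iff $s\Vdash\alpha$;
\item $\emptyset\Vdash\alpha$, and if $t\subseteq s$ and $s\Vdash\alpha$, then $t\Vdash\alpha$;
\item $\{w\}\Vdash\alpha$ iff $\M,w\vDash\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Items 1 and 2 follow from Lemma \ref{lem.res}, since $R(v,\alpha)$ is the same in $\M$ and $\M_s$, and $S(\alpha)\neq\emptyset$. For item 3, the only proper subset of $\{w\}$ supports everything, so the support clauses at $\{w\}$ are the classical truth clauses.
\end{proof}

\begin{corollary}[\cite{WWW22}]\label{cor.inq}
Let $\Sigma\subseteq\PL$. Then $\{\Kh\beta\mid\beta\in\Sigma\}\vDash\Kh\alpha$ iff, in every model, every state supporting all of $\Sigma$ supports $\alpha$.
\end{corollary}
\begin{proof}
Apply item 1 above to the non-empty states, and item 2 to the empty one.
\end{proof}

\section{The axiomatization of the full logic}\label{sec.ax}

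\subsection{The system and its soundness}

Here is the system of \cite{WWW22}, where $p\in\Prop$, $k\geq0$, and $\phi,\psi\in\DELKh$.
\begin{center}
System $\SDELKh$\\[4pt]
\begin{tabular}{ll@{\qquad}ll}
\ax{TAUT}&instances of tautologies&\ax{Per}&$\alpha\to\Box\alpha$\\
\ax{DIST_\K}&$\K(\phi\to\psi)\to(\K\phi\to\K\psi)$&\ax{Ver}&$\alpha\to\Diamond\Kh\alpha$\\
\ax{T_\K}&$\K\phi\to\phi$&\ax{KhK}&$\Kh\alpha\to\K\alpha$\\
\ax{4_\K}&$\K\phi\to\K\K\phi$&\ax{KKhp}&$\K p\to\Kh p$\\
\ax{5_\K}&$\neg\K\phi\to\K\neg\K\phi$&\ax{Kh_\bot}&$\Kh\bot\lra\bot$\\
\ax{DIST_\Box}&$\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$&\ax{Kh_\lor}&$\Kh(\alpha\lor\beta)\lra\Kh\alpha\lor\Kh\beta$\\
\ax{T_\Box}&$\Box\phi\to\phi$&\ax{Kh_\land}&$\Kh(\alpha\land\beta)\lra\Kh\alpha\land\Kh\beta$\\
\ax{4_\Box}&$\Box\phi\to\Box\Box\phi$&\ax{Kh_\to}&$\Kh(\alpha\to\beta)\lra\K\Box(\Kh\alpha\to\Kh\beta)$\\
\ax{PR}&$\K\Box\phi\to\Box\K\phi$&\ax{4_{\Kh}}&$\Kh\alpha\to\K\Kh\alpha$\\
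&&\ax{5_{\Kh}}&$\neg\Kh\alpha\to\K\neg\Kh\alpha$\\[4pt]
$\ax{EU}_k$&\multicolumn{3}{l}{$\alpha\land\bigwedge_{i=1}^k\hK(\alpha\land\alpha_i)\to\Diamond\big(\K\alpha\land\bigwedge_{i=1}^k\hK\alpha_i\big)$}\\[6pt]
\textbf{Rules}&\multicolumn{3}{l}{modus ponens; from $\vdash\phi$ infer $\vdash\K\phi$; from $\vdash\phi$ infer $\vdash\Box\phi$}
\end{tabular}
\end{center}
As usual, $\Sigma\vdash\phi$ means that $\vdash\bigwedge\Sigma_0\to\phi$ for some finite $\Sigma_0\subseteq\Sigma$.

\begin{theorem}[Soundness]\label{thm.sound}
If $\Sigma\vdash\phi$, then $\Sigma\vDash\phi$.
\end{theorem}
\begin{proof}
The rules, \ax{TAUT}, and the schemata \ax{DIST}, \ax{T}, \ax{4}, \ax{5} for $\K$ and $\Box$ are standard, as $\K$ ranges over all worlds and $\Box$ follows a preorder on pointed models. The axioms \ax{4_{\Kh}} and \ax{5_{\Kh}} hold because the clause for $\Kh$ ignores $w$. The truth of $\alpha$ at $w$ depends only on $V(w)$. This gives \ax{Per}, and also $\ax{EU}_k$, where the witness for $\Diamond$ is the submodel of all $\alpha$-worlds. The formula $\K\Box\phi$ says that $\phi$ holds at every point of every submodel, which gives \ax{PR}.

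The rest comes from Proposition \ref{prop.support}. The axioms \ax{KKhp}, \ax{Kh_\bot}, \ax{Kh_\lor}, \ax{Kh_\land} and \ax{Kh_\to} restate the support clauses at $W$. In the last of these, $\K\Box$ skips only the empty state, which supports $\beta$ anyway. If $W$ supports $\alpha$, so does each singleton, which gives \ax{KhK}. Finally, $\M_{\{w\}}$ is the witness for \ax{Ver}.
\end{proof}

\subsection{Facts and knowledge}\label{sec.det}

Let $\Gamma,\Delta,\dots$ denote maximal consistent sets (MCSs). By Lindenbaum's lemma, every consistent set extends to one. Both $\K$ and $\Box$ have distribution and necessitation, and we refer to the routine consequences as \textit{normality}. For $\Op\in\{\K,\Box\}$, write $\widehat\Op$ for $\neg\Op\neg$, and write $\Gamma\step{\Op}\Delta$ if $\{\phi\mid\Op\phi\in\Gamma\}\subseteq\Delta$. We recall a textbook lemma (cf.\ \cite[Chapter 4]{BRV01}).

\begin{lemma}[Existence]\label{lem.ex}
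Let $\Op\in\{\K,\Box\}$ and let $X$ be a set of formulas.
\begin{enumerate}
\item If $\widehat\Op\bigwedge X_0\in\Gamma$ for all finite $X_0\subseteq X$, then $\Gamma\step{\Op}\Delta$ for some $\Delta\supseteq X$.
\item $\Op\phi\in\Gamma$ iff $\phi\in\Delta$ for all $\Delta$ with $\Gamma\step{\Op}\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\{\phi\mid\Op\phi\in\Gamma\}\cup X$ were inconsistent, normality would give $\Op\neg\bigwedge X_0\in\Gamma$ for some finite $X_0\subseteq X$. This proves item 1. For the non-trivial direction of item 2, take $X=\{\neg\phi\}$.
\end{proof}

\begin{definition}[Facts and knowledge]
For an MCS $\Gamma$, let
$$\fact(\Gamma)=\{\alpha\in\PL\mid\alpha\in\Gamma\},\qquad\know(\Gamma)=\{\alpha\in\PL\mid\K\alpha\in\Gamma\}.$$
We write $\Gamma\approx\Delta$ if $\fact(\Gamma)=\fact(\Delta)$ and $\know(\Gamma)=\know(\Delta)$.
\end{definition}
Since $\hK\alpha\in\Gamma$ iff $\neg\alpha\notin\know(\Gamma)$, sets related by $\approx$ also agree on all formulas $\hK\alpha$.

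\begin{lemma}[Preservation]\label{lem.pres}
If $\Gamma\step{\K}\Gamma'$, then $\know(\Gamma)=\know(\Gamma')$. If $\Gamma\step{\Box}\Gamma'$, then $\fact(\Gamma)=\fact(\Gamma')$ and $\know(\Gamma)\subseteq\know(\Gamma')$.
\end{lemma}
\begin{proof}
In the first case, \ax{4_\K} and \ax{5_\K} pass $\K\alpha$ and $\neg\K\alpha$ from $\Gamma$ to $\Gamma'$. In the second, \ax{Per} passes $\alpha$ and $\neg\alpha$. Moreover, \ax{Per} and normality give $\vdash\K\alpha\to\K\Box\alpha$, so $\vdash\K\alpha\to\Box\K\alpha$ by \ax{PR}.
\end{proof}

The next lemma is the core of the proof. As $\approx$ is symmetric, it says that $\approx$ is a bisimulation.

\begin{lemma}[Transfer]\label{lem.tr}
Let $\Op\in\{\K,\Box\}$. If $\Gamma\approx\Delta$ and $\Gamma\step{\Op}\Gamma'$, then $\Delta\step{\Op}\Delta'$ for some $\Delta'\approx\Gamma'$.
\end{lemma}
\begin{proof}
\textit{For $\K$, we match the facts.} If $\alpha\in\fact(\Gamma')$, then $\hK\alpha\in\Gamma$, so $\hK\alpha\in\Delta$. As $\fact(\Gamma')$ is closed under conjunction, Lemma \ref{lem.ex} gives $\Delta'\supseteq\fact(\Gamma')$ with $\Delta\step{\K}\Delta'$. Since $\Gamma'$ contains $\alpha$ or $\neg\alpha$ for each $\alpha$, we get $\fact(\Delta')=\fact(\Gamma')$. By Lemma \ref{lem.pres},
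$$\know(\Delta')=\know(\Delta)=\know(\Gamma)=\know(\Gamma').$$

\textit{For $\Box$, we match the knowledge.} Let $X$ consist of all formulas $\K\alpha$ and $\hK\alpha$ in $\Gamma'$. As $\K$ commutes with conjunction, each finite conjunction from $X$ is provably equivalent to some
$$\chi=\K\alpha\land\hK\alpha_1\land\dots\land\hK\alpha_k\in\Gamma'.$$
By \ax{T_\K} and normality, $\Gamma'$ contains $\alpha$ and each $\hK(\alpha\land\alpha_i)$. By Lemma \ref{lem.pres}, $\Gamma$ has the same facts as $\Gamma'$ and no more knowledge, so it contains these formulas too. Hence so does $\Delta$, and $\ax{EU}_k$ yields $\Diamond\chi\in\Delta$. Thus Lemma \ref{lem.ex} gives $\Delta'\supseteq X$ with $\Delta\step{\Box}\Delta'$. Since $X$ contains $\K\alpha$ or $\hK\neg\alpha$ for each $\alpha$, we get $\know(\Delta')=\know(\Gamma')$. By Lemma \ref{lem.pres},
$$\fact(\Delta')=\fact(\Delta)=\fact(\Gamma)=\fact(\Gamma').$$
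\end{proof}

\begin{proposition}[Determination]\label{prop.det}
If $\Gamma\approx\Delta$, then $\Gamma=\Delta$.
\end{proposition}
\begin{proof}
Call a formula \textit{determined} if any two MCSs related by $\approx$ agree on it. The determined formulas include $\PL$, and they are closed under the connectives and under provable equivalence.

They are also closed under $\Op\in\{\K,\Box\}$. Let $\phi$ be determined, $\Gamma\approx\Delta$ and $\Op\phi\in\Delta$. Whenever $\Gamma\step{\Op}\Gamma'$, the set $\Delta'$ of Lemma \ref{lem.tr} contains $\phi$, and hence so does $\Gamma'$. Thus $\Op\phi\in\Gamma$ by Lemma \ref{lem.ex}. The converse is symmetric.

It follows by induction on $\alpha$ that each $\Kh\alpha$ is determined. Indeed, $\vdash\Kh p\lra\K p$ by \ax{KhK} and \ax{KKhp}, and $\vdash\Kh\bot\lra\bot$. The axioms \ax{Kh_\lor}, \ax{Kh_\land} and \ax{Kh_\to} express the compound cases from $\Kh\alpha$ and $\Kh\beta$ by connectives, $\K$ and $\Box$. So every formula is determined.
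\end{proof}

\subsection{Completeness}

\begin{theorem}[Strong completeness]\label{thm.complete}
For all $\Sigma\cup\{\phi\}\subseteq\DELKh$, if $\Sigma\vDash\phi$, then $\Sigma\vdash\phi$.
\end{theorem}
\begin{proof}
Suppose $\Sigma\nvdash\phi$, and take an MCS $\Gamma\supseteq\Sigma\cup\{\neg\phi\}$. Define $\M$ by
$$W=\{\Delta\mid\Gamma\step{\K}\Delta\},\qquad V(\Delta)=\Delta\cap\Prop.$$
By \ax{T_\K}, $\Gamma\in W$. By soundness, $\Gamma^*=\{\psi\mid\M,\Gamma\vDash\psi\}$ is an MCS. Since MCSs respect the connectives, $\M,\Delta\vDash\alpha$ iff $\alpha\in\Delta$, for all $\Delta\in W$ and $\alpha\in\PL$. Hence $\fact(\Gamma^*)=\fact(\Gamma)$, and $\know(\Gamma^*)=\know(\Gamma)$ by item 2 of Lemma \ref{lem.ex}. By Proposition \ref{prop.det}, $\Gamma^*=\Gamma$. So $\M,\Gamma$ satisfies $\Sigma$ and refutes $\phi$.
\end{proof}

This finishes the proof of the main theorem. We close the section with two by-products.

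\begin{corollary}[Redundancy]\label{cor.red}
The system remains sound and strongly complete if \ax{T_\Box}, \ax{4_\Box}, \ax{Ver}, \ax{4_{\Kh}} and \ax{5_{\Kh}} are all deleted and \ax{KhK} is restricted to proposition letters.
\end{corollary}
\begin{proof}
A subsystem of a sound system is sound, and Section \ref{sec.det} and Theorem \ref{thm.complete} use only the remaining axioms.
\end{proof}

That \ax{4_{\Kh}} and \ax{5_{\Kh}} are derivable was already remarked in \cite{WWW22}.

\begin{corollary}[Expressivity and decidability \cite{WWW22}]\label{cor.exp}
Every $\phi\in\DELKh$ is provably, and hence semantically, equivalent to a formula of $\EL$. Moreover, $\SDELKh$ is decidable.
\end{corollary}
\begin{proof}
Let $B\subseteq\EL$ be the set of Boolean combinations of formulas $\alpha$ and $\K\alpha$, and let $\Theta=\{\theta\in B\mid{}\vdash\phi\to\theta\}$. As $\Theta$ is closed under conjunction, it suffices to show $\Theta\vdash\phi$. Otherwise there is an MCS $\Delta\supseteq\Theta\cup\{\neg\phi\}$. The set $(\Delta\cap B)\cup\{\phi\}$ is consistent, since $\vdash\phi\to\neg\theta$ with $\theta\in\Delta\cap B$ would put $\neg\theta$ in $\Theta\subseteq\Delta$. Any MCS $\Gamma$ extending it has $\Gamma\approx\Delta$ and $\Gamma\neq\Delta$, contrary to Proposition \ref{prop.det}.

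To decide $\phi$, enumerate derivations until some $\phi\lra\theta$ with $\theta\in B$ appears. The truth of $\theta$ at $\M,w$ depends only on $V(w)$ and $\{V(v)\mid v\in W\}$, with all valuations restricted to the letters of $\theta$. So its validity is a finite check.
\end{proof}

\section{Related work}\label{sec.related}

\subsection{Completeness by reduction}

The system, including the crucial axioms $\ax{EU}_k$, and its soundness and completeness are due to \cite{WWW22}. Our comparisons refer to the arXiv version of that paper. Section \ref{sec.support} only condenses known material. Resolutions of this kind appear in \cite{MMOQU89}, their link with support is in \cite{CR11,WWW22}, and the choice of $f$ in Lemma \ref{lem.res} is the argument used in \cite{WWW22} to validate \ax{Kh_\to}.

The simplification lies in the completeness proof. Following the treatment of single-agent arbitrary announcements in \cite{BBDHHL08}, the original proof computes a $\Box$-free equivalent of each formula. This requires normal forms, and both directions of each elimination law must be derived. Our use of $\ax{EU}_k$ in Lemma \ref{lem.tr} corresponds to its use in the law called \ax{BK\lor} there. However, we only have to produce one successor set, and Lemma \ref{lem.pres} takes care of half of its data. The trade-off is that our Corollary \ref{cor.exp} finds the equivalent formula by search, whereas the reduction writes it down. Elimination of operators is also the method of \cite{WWW22b}, for a language with tensor disjunction and propositional quantifiers, and of \cite{Luck16}, for team logics.

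\subsection{Direct completeness proofs}

The idea of avoiding reduction by treating a dynamic operator as a normal modality in the canonical model is taken from Wang and Cao \cite{WC13}, who developed it for public announcement logic. Balbiani and van Ditmarsch \cite{BD14} give a direct proof for arbitrary announcements, in a different system with explicit announcements and an infinitary rule. Both proofs must relate the canonical model to its actual updates. We avoid that step by comparing two MCSs with each other, one of which is the theory of a model.

Proposition \ref{prop.det} is a modal instance of a familiar pattern from model theory, where quantifier elimination is proved by showing that types are determined by their quantifier-free parts (cf.\ \cite[Chapter 3]{Marker02}). The compactness argument for Corollary \ref{cor.exp} is the standard one from that setting.

\section{Conclusions}\label{sec.conc}

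The axioms of $\SDELKh$ leave a maximal consistent set no freedom beyond its facts and its knowledge. Since these can always be realized in a model, the sound system is also strongly complete. The proof shows where two extensions raised in \cite{WWW22} would need new ideas:
\begin{itemize}
\item With several agents, a step along one agent's modality may change another agent's knowledge. Lemma \ref{lem.pres} then fails, and a finer relation than $\approx$ is required.
\item If letters may have several resolutions, as in Medvedev's logic, \ax{KKhp} is lost. The formulas $\Kh p$ would then have to be recorded as a third component.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBDHHL08}
P.~Balbiani, A.~Baltag, H.~van Ditmarsch, A.~Herzig, T.~Hoshi, and T.~de Lima.
`Knowable' as `known after an announcement'.
\textit{Review of Symbolic Logic}, 1(3):305--334, 2008.

\bibitem{BD14}
P.~Balbiani and H.~van Ditmarsch.
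A simple proof of the completeness of APAL.
arXiv:1409.2612, 2014.

\bibitem{BRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema.
\textit{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CR11}
I.~Ciardelli and F.~Roelofsen.
Inquisitive logic.
\textit{Journal of Philosophical Logic}, 40(1):55--94, 2011.

\bibitem{Luck16}
M.~L\"uck.
Axiomatizations of team logics.
arXiv:1602.05040, 2016.

\bibitem{Marker02}
D.~Marker.
\textit{Model Theory: An Introduction}. Springer, 2002.

\bibitem{MMOQU89}
P.~Miglioli, U.~Moscato, M.~Ornaghi, S.~Quazza, and G.~Usberti.
Some results on intermediate constructive logics.
\textit{Notre Dame Journal of Formal Logic}, 30(4):543--562, 1989.

\bibitem{WWW22}
H.~Wang, Y.~Wang, and Y.~Wang.
Inquisitive logic as an epistemic logic of knowing how.
\textit{Annals of Pure and Applied Logic}, 173(10):103145, 2022. arXiv:2203.12253.

\bibitem{WWW22b}
H.~Wang, Y.~Wang, and Y.~Wang.
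An epistemic interpretation of tensor disjunction.
arXiv:2203.13970, 2022.

\bibitem{WC13}
Y.~Wang and Q.~Cao.
On axiomatizations of public announcement logic.
\textit{Synthese}, 190(S1):103--134, 2013.

\end{thebibliography}

\end{document}
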